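# Cohomological Quasi-Isometry Invariants of Polycyclic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the quasi-isometry invariance of real cohomology from nilpotent groups to solvable groups of exponential growth. To a unimodular completely solvable Lie group we attach a quotient of its cohomology ring and prove that this quotient is a quasi-isometry invariant. It follows that quasi-isometric groups which are split diagonalizable over their nilradicals have isomorphic cohomology rings. No assumption on the nilradical is made. We further show that a height-respecting quasi-isometry between arbitrary completely solvable groups preserves all Betti numbers, also with twisted coefficients. Granting a recent height theorem, which we quote, this applies to every quasi-isometry between polycyclic groups.

## 1. Introduction and Statement of Results

How much of the cohomology of a polycyclic group is determined by its large-scale geometry? For nilpotent groups the answer is known. Shalom [Sha04] proved that the Betti numbers are quasi-isometry invariants, and Sauer [Sau06] proved the same for the real cohomology ring. Gotfredsen and Kyed [GK21] extended this to nilpotent Lie groups without lattices, and Antonelli and Young [AY24] gave a proof by averaging differential forms.

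All these arguments use that a nilpotent Lie group has no reduced cohomology in unitary representations without invariant vectors [Bla79]. For solvable groups this vanishing is available in degree one [Del77], and accordingly Shalom's results on polycyclic groups concern degree one.

Every polycyclic group is quasi-isometric to a unimodular completely solvable Lie group (see [Cor08]), and it is conjectured that quasi-isometric completely solvable Lie groups are isomorphic [Cor18]. The conjecture predicts that their cohomology is a quasi-isometry invariant. To our knowledge, in the unimodular non-nilpotent case this has been open outside special classes, notably the abelian-by-abelian groups treated by coarse differentiation [EFW12, EFW13, Pen11]. We first fix some terminology.

**Definition 1.1.** A connected, simply connected Lie group $G$ is **completely solvable** if its Lie algebra $\mathfrak g$ has a complete flag of ideals. Let $N_G$ be its nilradical, with Lie algebra $\mathfrak n_G$.

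1. The **height** of $G$ is the homomorphism $\pi_G:G\to E_G=G/N_G\cong\mathbb R^k$.
2. Regard $E_G^*$ as a space of closed forms in $\mathfrak g^*$, and let $\tau_G\in H^k(\mathfrak g)$ be the product of a basis of $E_G^*$. We put
$$R(\mathfrak g)=H^*(\mathfrak g)/\{\omega;\ \tau_G\,\omega=0\}.$$
3. $G$ is **split diagonalizable** if $\mathfrak g=\mathfrak n_G\rtimes\mathfrak a$, where $\mathfrak a$ is abelian and acts diagonalizably over $\mathbb R$.
4. A quasi-isometry $f:G\to H$ is **height-respecting** if $\pi_H\circ f-A\circ\pi_G$ is bounded for some linear isomorphism $A:E_G\to E_H$.

Groups carry left-invariant Riemannian metrics, and cohomology has real coefficients unless stated otherwise. Our first result is shown in section 4.

**Theorem 1.2.** *Let $G$ and $H$ be quasi-isometric unimodular completely solvable Lie groups. Then $\dim E_G=\dim E_H$, and $R(\mathfrak g)\cong R(\mathfrak h)$ as graded algebras. If $G$ and $H$ are split diagonalizable, then $H^*(\mathfrak g)\cong H^*(\mathfrak h)$ as graded algebras.*

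For $k=0$ this is the nilpotent theorem. The split diagonalizable class also contains all unimodular groups $N\rtimes\mathbb R^k$ where $N$ is any nilpotent group and the action is diagonalizable. We do not prove a vanishing theorem for reduced cohomology in higher degrees. We show instead that multiplication by $\tau_G$ kills every reduced class that could obstruct the nilpotent argument.

For height-respecting maps neither diagonalizability nor unimodularity is needed. Filter $\Lambda\mathfrak g^*$ by the powers of the ideal generated by $E_G^*$, and let $\operatorname{gr}H^*(\mathfrak g)$ be the associated graded algebra of the induced filtration on cohomology.

**Theorem 1.3.** *Let $f:G\to H$ be a height-respecting quasi-isometry of completely solvable Lie groups, with linear part $A$. Then the following hold.*

1. *There is an isomorphism of graded algebras $H^*(\mathfrak n_H)\to H^*(\mathfrak n_G)$ which intertwines, through $A$, the actions of $E_H$ and $E_G$.*
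2. *$H^*(\mathfrak h;M)\cong H^*(\mathfrak g;A^*M)$ for every finite-dimensional representation $M$ of $E_H$.*
3. *$\operatorname{gr}H^*(\mathfrak h)\cong\operatorname{gr}H^*(\mathfrak g)$ as bigraded algebras.*

Virtually polycyclic groups were recently shown to form a class closed under quasi-isometry [OA26]. We use a height theorem for self-quasi-isometries from that work, stated below as Theorem 5.2. Its formulation is quoted from memory and has not been checked against the text of [OA26]. The next theorem and Corollary 1.5(2) are therefore conditional on Theorem 5.2 as stated. Nothing else in the paper depends on it.

**Theorem 1.4** (granting Theorem 5.2)**.** *The conclusions of Theorem 1.3 hold for any two quasi-isometric unimodular completely solvable Lie groups. In particular, $\dim H^q(\mathfrak g)=\dim H^q(\mathfrak h)$ for all $q$.*

A lattice $\Gamma$ in a completely solvable group $G$ is cocompact and forces $G$ to be unimodular. By Hattori's theorem [Hat60], $H^*(\Gamma,\mathbb R)\cong H^*(\mathfrak g)$ as algebras. Hence we obtain:

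**Corollary 1.5.** *Let $\Gamma$ and $\Lambda$ be quasi-isometric lattices in completely solvable Lie groups $G$ and $H$.*

1. *If $G$ and $H$ are split diagonalizable, the real cohomology rings of $\Gamma$ and $\Lambda$ are isomorphic.*
2. *Granting Theorem 5.2, $\Gamma$ and $\Lambda$ always have the same Betti numbers.*

For a general polycyclic group the invariant must be read off from a completely solvable model, since its own Betti numbers are not even virtually invariant (section 4.3). We do not decide whether the full ring $H^*(\mathfrak g)$ is an invariant outside the split diagonalizable class.

## 2. Quasi-Isometries and Their Hulls

In this section we turn a quasi-isometry into a map of cochain complexes. The construction is a version for differential forms of Shalom's induction [Sha04], along the lines of [AY24].

Recall that a completely solvable group $G$ is amenable, that $\exp:\mathfrak g\to G$ is a diffeomorphism, and that each $\operatorname{ad}Y$ has real eigenvalues. The ideal $\mathfrak n_G$ consists of those $Y$ for which $\operatorname{ad}Y$ is nilpotent, and it contains $[\mathfrak g,\mathfrak g]$.

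### 2.1. Regular maps

A smooth map $f:G\to H$ is **regular** if $Y_r\cdots Y_1\big((f^*\theta)(Y_0)\big)$ is bounded for all $r\ge 0$, all $\theta\in\mathfrak h^*$ and all left-invariant vector fields $Y_i$. For $y,z\in H$ put
$$m_t(y,z)=y\exp\big(t\log(y^{-1}z)\big),\qquad 0\le t\le1.$$
This smooth interpolation commutes with left translations.

**Lemma 2.1.** *Every quasi-isometry $f:G\to H$ is at bounded distance from a regular one. If $f$ is height-respecting with linear part $A$, there is a regular quasi-isometry $f'$ with $f'(e)=e$ and $\pi_H\circ f'=A\circ\pi_G$.*

*Proof.* Choose a maximal $1$-separated subset of $G$ and split it into finitely many $9$-separated sets $\mathcal P_1,\dots,\mathcal P_l$. Let $\varphi:G\to[0,1]$ be smooth, equal to $1$ on $B(e,2)$ and supported in $B(e,3)$. Put $f_0=f$. Define
$$f_j(g)=m_{\varphi(p^{-1}g)}\big(f_{j-1}(g),f(p)\big)\quad\text{if }g\in B(p,3),\ p\in\mathcal P_j,$$
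and $f_j(g)=f_{j-1}(g)$ otherwise. Each $f_j$ is at bounded distance from $f$.

Given $g$, some $f_j$ is constant on $B(g,1)$. On this ball $f_l$ arises from that constant by at most $l$ smooth operations. After translating $g$ and $f(g)$ to the identity, the parameters of these operations range over a compact set. Hence $f_l$ is regular.

For the second statement, translate $f_l$ so that $f_l(e)=e$. Choose a linear section $s:E_H\to\mathfrak h$ and put
$$f'(g)=f_l(g)\exp s\big(A\pi_Gg-\pi_Hf_l(g)\big).$$
The argument of $s$ is bounded, and so are all its derivatives. ∎

### 2.2. The degree

**Lemma 2.2.** *Let $S,T$ be completely solvable, with $S$ unimodular. Let $\mathcal F$ be a non-empty family of smooth quasi-isometries $S\to T$ with uniform constants and uniformly bounded differentials. Then $\dim S=\dim T$, and each $x\in\mathcal F$ is a proper map of degree $\pm1$. There are $c>0$ and a compact set $F\subset S$ of positive volume such that*
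$$\deg(x)\int_Fx^*\mathrm{vol}_T\ \ge\ c\,\mathrm{vol}(F)\qquad\text{for all }x\in\mathcal F.$$

*Proof.* By Lemma 2.1, $x$ has a smooth coarse inverse. Both composites are properly homotopic to the identity by means of $m_t$. So $x$ is a proper homotopy equivalence between manifolds diffeomorphic to Euclidean spaces. This gives the first assertions.

Choose $C$ such that $d(x(g),x(g'))\le2$ implies $d(g,g')\le C$ for all $x\in\mathcal F$. For compact $K\subset S$, let $F$ be the closed $C$-neighborhood of $K$, and let $Y$ be the closed $1$-neighborhood of $x(K)$. Then $K\subset x^{-1}(Y)\subset F$.

Points of $K$ at distance greater than $C$ have images whose unit balls are disjoint. A maximal set of such points shows that $\mathrm{vol}(Y)\ge c_1\mathrm{vol}(K)$, with $c_1>0$ independent of $x$ and $K$. The degree formula gives $\int_{x^{-1}(Y)}x^*\mathrm{vol}_T=\deg(x)\,\mathrm{vol}(Y)$. Hence
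$$\deg(x)\int_Fx^*\mathrm{vol}_T\ \ge\ c_1\mathrm{vol}(K)-c_2\,\mathrm{vol}(F\setminus K),$$
where $c_2$ bounds the Jacobians. Since $S$ is amenable and unimodular, $\mathrm{vol}(F\setminus K)/\mathrm{vol}(K)$ can be made arbitrarily small. ∎

### 2.3. The induction map

Let $f:G\to H$ be a regular quasi-isometry with $f(e)=e$. The group $G$ acts from the right on smooth maps $x:G\to H$ with $x(e)=e$ by
$$(x\cdot g)(y)=x(g)^{-1}x(gy).$$
The **hull** $X$ is the closure of $f\cdot G$ in the topology of local $C^\infty$-convergence. It is compact and metrizable by the Arzelà–Ascoli theorem. Its elements are regular quasi-isometries with the same constants as $f$. By amenability we may fix an ergodic $G$-invariant probability measure $\mu$ on $X$.

Let $V=L^2(X,\mu;\mathbb C)$, with the unitary action $(gv)(x)=v(x\cdot g)$, and let $V^\infty$ be its space of smooth vectors. Let $\mathcal B\subset V^\infty$ be the algebra of continuous functions whose iterated derivatives along the orbits exist and are continuous. Multiplication by $\mathcal B$ preserves smooth vectors and satisfies the Leibniz rule.

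For a $\mathfrak g$-module $W$, write $C^*(\mathfrak g;W)=\Lambda\mathfrak g^*\otimes W$ for the Chevalley–Eilenberg complex. Define
$$I:\Lambda\mathfrak h^*\longrightarrow C^*(\mathfrak g;\mathcal B),\qquad I(\omega)(x)=(x^*\omega)_e .$$
In the left-invariant frame, the value of $x^*\omega$ at $g$ is $I(\omega)(x\cdot g)$. So $I$ is a homomorphism of differential graded algebras. Integration over $X$ is a chain map because $\mu$ is invariant. We obtain a chain map
$$\Phi=\int_XI\,d\mu:\ \Lambda\mathfrak h^*\longrightarrow\Lambda\mathfrak g^* .$$
We also write $\Phi$ for the induced map in cohomology.

**Lemma 2.3.** *If $G$ is unimodular, $\Phi(\mathrm{vol}_H)$ is a non-zero multiple of $\mathrm{vol}_G$.*

*Proof.* Apply Lemma 2.2 to $\mathcal F=X$. The function $\deg$ is continuous and $G$-invariant, hence almost everywhere constant. Integrate the inequality over $X$, using Fubini's theorem and the invariance of $\mu$. ∎

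## 3. Reduced Cohomology and Products

Let $W$ be a unitary representation of a Lie group $S$. Call a closed form in $C^*(\mathfrak s;W^\infty)$ **almost exact** if it is a limit, in the norm of $\Lambda\mathfrak s^*\otimes W$, of forms $d\eta$ with $\eta\in C^*(\mathfrak s;W^\infty)$.

### 3.1. Representations of nilpotent quotients

For nilpotent $S$ the following lemma goes back to Blanc [Bla79]. We include the short proof.

**Lemma 3.1.** *Let $S$ be completely solvable. Suppose that $W$ has no non-zero invariant vector and that $S$ acts on $W$ through a simply connected nilpotent quotient. Then every closed form in $C^*(\mathfrak s;W^\infty)$ is almost exact.*

*Proof.* Choose ideals $\mathfrak s_0\subset\mathfrak s_1\subset\dots\subset\mathfrak s_l=\mathfrak s$, each of codimension one in the next, such that $\mathfrak s_0$ acts trivially and $[\mathfrak s,\mathfrak s_j]\subset\mathfrak s_{j-1}$. Then $W$ is the orthogonal sum of the subrepresentations $W^{S_{j-1}}\ominus W^{S_j}$. It suffices to treat one of these.

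Take $Y\in\mathfrak s_j\setminus\mathfrak s_{j-1}$. On this summand $\exp(\mathbb RY)$ commutes with $S$ and has no non-zero fixed vector. Let $T$ be its skew-adjoint generator, and let $Q_\varepsilon$ be the spectral projection of $T$ for $\varepsilon\le|\lambda|\le1/\varepsilon$. These projections commute with $S$ and converge strongly to the identity.

On forms with coefficients in the range of $Q_\varepsilon$, Cartan's formula reads
$$d\,i_Y+i_Y\,d=L_Y=D_Y\otimes1+1\otimes T,$$
where $D_Y$ is the coadjoint action on $\Lambda\mathfrak s^*$. The eigenvalues of $D_Y$ are real, whereas the spectrum of $T$ is imaginary and bounded away from zero. Triangularizing $D_Y$, we see that $L_Y$ has an inverse whose entries are bounded functions of $T$. This inverse preserves smooth vectors and commutes with $d$. So for closed $\alpha$ we have $Q_\varepsilon\alpha=d\,i_YL_Y^{-1}Q_\varepsilon\alpha$, and $Q_\varepsilon\alpha\to\alpha$. ∎

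### 3.2. Degree one

We use Delorme's theorem [Del77] in the following form; see also [Sha04] and [CT20].

**Theorem 3.2.** *Let $G$ be completely solvable, and let $W$ be a unitary representation without non-zero invariant vectors. Then every continuous $1$-cocycle $G\to W$ is a limit of coboundaries, uniformly on compact sets.*

We identify closed left-invariant $1$-forms with homomorphisms to $\mathbb R$. For closed $\chi\in\mathfrak h^*$, the formula $b_\chi(g)(x)=\chi(x(g))$ defines a smooth cocycle $G\to V$. Its derivative at $e$ is $I\chi$, and its mean is the homomorphism $\Phi\chi$.

**Lemma 3.3.** *For closed $\chi\in\mathfrak h^*$, the form $I\chi-\Phi\chi$ is almost exact.*

*Proof.* The cocycle $b=b_\chi-\Phi\chi$ takes values in $V\ominus\mathbb C$, which has no invariant vectors by ergodicity. So there are $v_n$ such that $b_n(g)=b(g)-gv_n+v_n$ tends to $0$ locally uniformly.

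Choose $\varphi\in C_c^\infty(G)$ with integral $1$ for left Haar measure, and put
$$\rho_n(h)=\int\varphi(h^{-1}g)\,b_n(g)\,dg,\qquad u_n=v_n-\rho_n(e).$$
The cocycle identity gives $\rho_n(h)=b_n(h)+h\rho_n(e)$, that is, $hu_n=b(h)+v_n-\rho_n(h)$. Hence $u_n$ is a smooth vector, and $du_n=I\chi-\Phi\chi-(d\rho_n)_e$. The last term tends to $0$. ∎

### 3.3. Integration and products

The next observation is the mechanism behind Sauer's multiplicativity theorem [Sau06]. Let $S$ be $G$ or $N_G$, and let $P_S$ be the conditional expectation onto the space $V^S$ of invariant functions. Thus $P_G$ is integration over $X$.

**Lemma 3.4.** *Let $\alpha$ be an almost exact form on $\mathfrak s$ with coefficients in the $S$-smooth vectors of $V$. Let $\beta\in C^*(\mathfrak s;\mathcal B)$ be closed. Then $P_S(\alpha\wedge\beta)$ is exact in $\Lambda\mathfrak s^*\otimes V^S$.*

*Proof.* Write $\alpha=\lim d\eta_n$. Since $\beta$ is bounded and $P_S$ commutes with $d$,
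$$P_S(\alpha\wedge\beta)=\lim P_S(d\eta_n\wedge\beta)=\lim d\,P_S(\eta_n\wedge\beta).$$
The exact forms make up the closed subspace $d(\Lambda\mathfrak s^*)\otimes V^S$. ∎

Lemmas 3.3 and 3.4 together give
$$\Phi(\chi\,\omega)=\Phi(\chi)\,\Phi(\omega)\qquad\text{for }\chi\in H^1(\mathfrak h),\ \omega\in H^*(\mathfrak h).\tag{3.1}$$

## 4. Quasi-Isometry and the Cohomology Ring

In this section $f:G\to H$ is an arbitrary quasi-isometry, made regular by Lemma 2.1 and translated so that $f(e)=e$. We retain the notation of section 2.3.

### 4.1. The height classes correspond

The idea is that a direction of non-zero height supports exponentially many paths, while a region of small height has room for only a few of them.

**Lemma 4.1.** *Let $S$ be completely solvable and $\xi\in\mathfrak s\setminus\mathfrak n_S$. After multiplying $\xi$ by a non-zero scalar, there are $s_0,s_1\in[S,S]\exp\xi$ with the following property. For each $n$ the $2^n$ products $s_{\varepsilon_1}\cdots s_{\varepsilon_n}$ are distinct, and the number of them in a ball of radius $r$ is bounded in terms of $r$ alone.*

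*Proof.* Rescale $\xi$ so that $[\xi,Y]=-(\log2)Y$ for some $Y\ne0$. Put $a=\exp\xi$ and $s_\varepsilon=\exp(\varepsilon Y)a$. Then
$$s_{\varepsilon_1}\cdots s_{\varepsilon_n}=a^n\exp\Big(\sum_i\varepsilon_i2^{\,n-i+1}Y\Big).$$
These are distinct elements of one left coset of the discrete subgroup $\exp(\mathbb ZY)$. ∎

**Lemma 4.2.** *There are constants $C,D$, depending only on $H$, with the following property. Consider all paths in $H$ which start at $e$, have length at most $\ell\ge1$, and satisfy $\|\pi_H\|\le T$ throughout. The unit neighborhood of the set of their endpoints has volume at most $\ell^{D}e^{C(1+T)}$.*

*Proof.* Let $\sigma(t)=\exp(st)$ for a linear section $s:E_H\to\mathfrak h$, and put $\nu(h)=h\,\sigma(\pi_Hh)^{-1}\in N_H$. Then
$$\nu^{-1}d\nu=\operatorname{Ad}(\sigma)\big(h^{-1}dh-\sigma^{-1}d\sigma\big).$$
Both $\operatorname{Ad}\sigma(t)$ and $\sigma^{-1}d\sigma$ grow at most exponentially in $\|t\|$. So $\nu$ maps each of our paths to a path in $N_H$ of length at most $\ell e^{C_1(1+T)}$.

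Since $N_H$ has polynomial growth, the endpoints of the image paths are covered by at most $\ell^De^{C_2(1+T)}$ unit balls. Moreover $d(h,\nu(h))\le C_3T$ along our paths, and balls in $H$ have at most exponential volume. ∎

**Proposition 4.3.** *$\Phi$ restricts to an isomorphism $E_H^*\to E_G^*$.*

*Proof.* Put $c(g,x)=\pi_H(x(g))$. The mean $\bar c(g)=\int c(g,x)\,d\mu(x)$ is a homomorphism $G\to E_H$, and its transpose is $\Phi|_{E_H^*}$. We claim that the Lie algebra of $\ker\bar c$ lies in $\mathfrak n_G$.

Suppose not. Then Lemma 4.1 gives $s_0,s_1$ with $\bar c(s_0)=\bar c(s_1)=0$. Let $\delta>0$. By Theorem 3.2 there is $u\in L^2(X;E_H)$ such that
$$c(s_\varepsilon,x)-u(x\cdot s_\varepsilon)+u(x)$$
has $L^2$-norm at most $\delta$ for $\varepsilon=0,1$.

Let $w$ be a word of length $n$ in $s_0,s_1$, with prefixes $w_0,\dots,w_n$. The cocycle identity and the invariance of $\mu$ give
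$$\int_X\max_j\|c(w_j,x)\|\,d\mu(x)\ \le\ \delta n+2\sqrt{n+1}\,\|u\|_2\ \le\ 2\delta n$$
for large $n$. Averaging over the words, we find $x\in X$ such that at least $2^{n-1}$ words satisfy $\max_j\|c(w_j,x)\|\le4\delta n$.

For such a word, join the consecutive points $x(w_j)$ by geodesics. This gives a path of length at most $Ln$ and height at most $4\delta n+L$, where $L\ge1$ is independent of $n$, $\delta$ and $x$. By Lemma 4.1, and because $x$ is a quasi-isometry, the unit neighborhood of the endpoints of these paths has volume at least $c_0\,2^n$, with $c_0>0$ independent of $n$. Lemma 4.2 now yields
$$c_0\,2^n\le(Ln)^De^{C(1+L+4\delta n)}.$$
This is false for large $n$ if $4C\delta<\log2$. The claim follows.

By duality, the claim says that $E_G^*\subset\Phi(E_H^*)$. In particular $\dim E_G\le\dim E_H$. The same argument for a coarse inverse of $f$ gives the opposite inequality, and the proposition follows. ∎

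### 4.2. Proof of Theorem 1.2

We also write $\tau_G$ for the invariant form $\chi_1\wedge\dots\wedge\chi_k$, where the $\chi_i$ are a basis of $E_G^*$.

**Proposition 4.4.** *For all $\omega,\omega'\in H^*(\mathfrak h)$ we have*
$$\tau_G\,\Phi(\omega\omega')=\tau_G\,\Phi(\omega)\,\Phi(\omega').$$

*Proof.* Represent $\omega,\omega'$ by closed forms, and write $N=N_G$, $\mathfrak n=\mathfrak n_G$. There is a $G$-invariant decomposition
$$V=\mathbb C\oplus V_1\oplus V_2,\qquad V_1=V^N\ominus\mathbb C,\qquad V_2=(V^N)^\perp .$$
Accordingly $I\omega=\Phi\omega+\alpha_1+\alpha_2$, with closed summands.

The group $G$ acts on $V_1$ through $E_G$ and without invariant vectors. By Lemma 3.1 the form $\alpha_1$ is almost exact, and hence so is $\tau_G\wedge\alpha_1$.

Next apply Lemma 3.1 to the representation $V_2$ of $N$. It shows that $\alpha_2|_{\mathfrak n}=\lim d_{\mathfrak n}\eta_j$, where the $\eta_j$ have $N$-smooth coefficients. We may take these coefficients $G$-smooth. Indeed, for $Y\in\mathfrak n$ and an $N$-smooth vector $v$ we have $Y(gv)=g\,(\operatorname{Ad}(g^{-1})Y)\,v$, and $\mathfrak n$ is an ideal. So convolution with an approximate identity on $G$ approximates $v$ together with its derivatives along $\mathfrak n$.

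Extend $\eta_j$ to a form $\tilde\eta_j$ on $\mathfrak g$. The product of $\tau_G$ with a form depends only on the restriction of that form to $\mathfrak n$. Therefore
$$\tau_G\wedge\alpha_2=\lim\tau_G\wedge d\tilde\eta_j=(-1)^k\lim d(\tau_G\wedge\tilde\eta_j).$$

Thus $\tau_G\wedge(I\omega-\Phi\omega)$ is almost exact. Apply Lemma 3.4 to this form, with $S=G$ and $\beta=I\omega'$. ∎

*Proof of Theorem 1.2.* The equality $\dim E_G=\dim E_H$ is part of Proposition 4.3. By that proposition and (3.1), there is $\kappa\ne0$ with
$$\Phi(\tau_H\,\omega)=\kappa\,\tau_G\,\Phi(\omega)\qquad\text{for all }\omega\in H^*(\mathfrak h).$$
So $\Phi$ induces a graded linear map $R(\mathfrak h)\to R(\mathfrak g)$. It is multiplicative by Proposition 4.4.

Suppose $\tau_H\omega\ne0$. By Poincaré duality for the unimodular algebra $\mathfrak h$, there is $\omega'$ with $\tau_H\omega\omega'=[\mathrm{vol}_H]$. Since $\mathfrak g$ is unimodular, $[\mathrm{vol}_G]\neq0$, and Lemma 2.3 gives
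$$\kappa\,\tau_G\,\Phi(\omega)\,\Phi(\omega')=\Phi[\mathrm{vol}_H]\ne0.$$
Hence $R(\mathfrak h)\to R(\mathfrak g)$ is injective. By symmetry the two algebras have the same finite dimension, so the map is an isomorphism.

Now let $\mathfrak g=\mathfrak n_G\rtimes\mathfrak a$ be split diagonalizable. The action of $\mathfrak a$ on $\Lambda\mathfrak g^*$ is diagonalizable and null-homotopic. So $H^*(\mathfrak g)$ is computed by the invariant subalgebra $\Lambda\mathfrak a^*\otimes(\Lambda\mathfrak n_G^*)^{\mathfrak a}$, whose differential is that of the second factor. Consequently
$$R(\mathfrak g)\cong H^*(\mathfrak n_G)^{\mathfrak a},\qquad H^*(\mathfrak g)\cong\Lambda\mathbb R^k\otimes R(\mathfrak g)$$
as graded algebras. The same holds for $\mathfrak h$, with the same $k$. ∎

### 4.3. Remarks

The invariant separates groups which have the same exponential radical, the same weights and the same quotient by the exponential radical.

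For $\Omega\in\Lambda^2(\mathbb R^4)^*$, let $\mathfrak g_\Omega$ have basis $T,P,Q,Z,Y_1,\dots,Y_4$ and non-zero brackets
$$[T,P]=P,\quad[T,Q]=-Q,\quad[P,Q]=Z,\quad[Y_i,Y_j]=\Omega(Y_i,Y_j)Z.$$
The corresponding group is unimodular and split diagonalizable. Its exponential radical is the Heisenberg group generated by $P$ and $Q$, with quotient $\mathbb R^5$.

The $T$-invariant forms on the nilradical make up $B\otimes\Lambda(\zeta)$. Here $B=\Lambda(\mathbb R^4)^*\otimes\mathbb R[w]/(w^2)$ has zero differential, $\deg w=2$, and $d\zeta=-(\Omega+w)$.

Multiplication by $\Omega+w$ is injective on $B^1$, and its cokernel in $B^3$ has dimension $4$. Its kernel on $B^2$ has dimension $1$ if $\Omega^2=0$, and is zero otherwise. So $R(\mathfrak g_\Omega)$ has dimension $5$ in degree three for $\Omega=0$, and dimension $4$ for symplectic $\Omega$. By Theorem 1.2 these two groups are not quasi-isometric.

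The hypothesis on the ambient groups in Corollary 1.5 is necessary, as the following well-known example shows. Let $U\in\mathrm{SL}_4(\mathbb Z)$ have characteristic polynomial $t^4-t^3-t^2-t+1$. Its eigenvalues are $\lambda^{\pm1}$ with $\lambda>1$, and two numbers of modulus one which are not roots of unity. The group $\mathbb Z^4\rtimes_U\mathbb Z$ acts properly and cocompactly by isometries on $\mathrm{Sol}\times\mathbb R^2$. All its subgroups of finite index have first Betti number $1$. A lattice in the group $\mathrm{Sol}\times\mathbb R^2$ has first Betti number $3$.

## 5. Quasi-Isometry Invariance of Betti Numbers

### 5.1. Averaging along the nilradical

Let $f$ be height-respecting. By Lemma 2.1 we may assume that $f$ is regular, $f(e)=e$ and $\pi_H\circ f=A\circ\pi_G$. Every $x\in X$ satisfies the same identity. Hence
$$I\chi=A^*\chi\qquad\text{for }\chi\in E_H^*,\tag{5.1}$$
and $x$ maps $N_G$ into $N_H$.

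The restrictions $x|_{N_G}:N_G\to N_H$ are quasi-isometries for the intrinsic metrics, with uniform constants. Indeed, the intrinsic and the induced metric on a nilradical are both proper and left-invariant, hence coarsely equivalent. If $x(g)$ is close to $N_H$, then $A\pi_Gg$ is bounded, so $g$ is close to $N_G$. Thus the restrictions are uniform coarse equivalences between geodesic spaces.

Write $r$ for the restriction of forms to the nilradical. Then $r\circ I=I_N\circ r$ for a homomorphism of differential graded algebras $I_N:\Lambda\mathfrak n_H^*\to C^*(\mathfrak n_G;\mathcal B)$. Let $P=P_{N_G}$, which commutes with $G$ because $N_G$ is normal. The formula $\Psi[\omega]=[PI_N\omega]$ defines an element
$$\Psi\in\operatorname{Hom}\big(H^*(\mathfrak n_H),H^*(\mathfrak n_G)\big)\otimes V^{N_G}.$$
Its matrix entries are real, bounded, $G$-smooth functions on $X$.

**Proposition 5.1.** *The function $\Psi$ is almost everywhere constant. Its value is an isomorphism of graded algebras which intertwines the actions of $E_H$ and $E_G$.*

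*Proof.* We first show that $\Psi$ is multiplicative. For closed $\omega$, the form $I_N\omega-PI_N\omega$ is almost exact by Lemma 3.1. For closed $\omega'$, Lemma 3.4 then shows that $P(I_N\omega\wedge I_N\omega')$ is cohomologous to
$$P(PI_N\omega\wedge I_N\omega')=PI_N\omega\wedge PI_N\omega'.$$

Next we differentiate $\Psi$ along $G$. Fix $Y\in\mathfrak g$ and a linear complement $\mathfrak c$ of $\mathfrak n_H$ in $\mathfrak h$. Let $Y'\in\mathfrak c$ be the vector whose image in $E_H$ is $A$ applied to the image of $Y$ in $E_G$. Write $D_Y$ and $D_{Y'}$ for the coadjoint actions on the forms and on the cohomology of the two nilradicals.

Extend a closed form $\omega\in\Lambda\mathfrak n_H^*$ to the form $\tilde\omega\in\Lambda\mathfrak h^*$ whose contractions with $\mathfrak c$ vanish. Then $d\tilde\omega$ lies in the ideal generated by $E_H^*$. For every $\gamma$ in this ideal, (5.1) gives $r(i_YI\gamma)=I_N\,r(i_{Y'}\gamma)$. Moreover $r(i_{Y'}d\tilde\omega)=D_{Y'}\omega$. So Cartan's formula for $I\tilde\omega$, restricted to $\mathfrak n_G$, reads
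$$(D_Y\otimes1+1\otimes Y)\,I_N\omega=I_N(D_{Y'}\omega)+d\,r(i_YI\tilde\omega).$$
Applying $P$ and passing to cohomology, we get
$$Y\Psi=\Psi D_{Y'}-D_Y\Psi.\tag{5.2}$$

The right side is $\Theta\Psi$ for a linear operator $\Theta$ with real eigenvalues on the finite-dimensional space $\operatorname{Hom}(H^*(\mathfrak n_H),H^*(\mathfrak n_G))$. Therefore $\exp(tY)\Psi=e^{t\Theta}\Psi$. The left side has constant $L^2$-norm. The right side is a finite sum of terms $t^je^{\lambda t}v_{j,\lambda}$ with $\lambda$ real. Such a sum is bounded on $\mathbb R$ only if it is constant. Hence $\Psi$ is $G$-invariant, and so it is constant by ergodicity. Now (5.2) is the intertwining property.

Finally, apply Lemma 2.2 to the maps $x|_{N_G}$. Write $I_N(\mathrm{vol}_{N_H})=J\,\mathrm{vol}_{N_G}$. The degree of $x|_{N_G}$ is an $N_G$-invariant function of $x$, so applying $P$ to the inequality of that lemma gives $|PJ|\ge c$. Thus $\Psi$ does not vanish on the top class. By Poincaré duality for $\mathfrak n_H$, the algebra homomorphism $\Psi$ is injective. A coarse inverse of $f$ is also height-respecting, so the two cohomology algebras have the same dimension. Hence $\Psi$ is bijective. ∎

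### 5.2. Proof of Theorem 1.3

Part (1) is Proposition 5.1. For a finite-dimensional representation $M$ of $E_H$, equation (5.1) shows that
$$\Phi\otimes\mathrm{id}:C^*(\mathfrak h;M)\longrightarrow C^*(\mathfrak g;A^*M)$$
is a chain map. It preserves the filtrations by powers of the ideals generated by $E_H^*$ and $E_G^*$. These are the Hochschild–Serre filtrations for the nilradicals, and the nilradicals act trivially on $M$.

On the associated graded complexes our map is $\Lambda A^*\otimes\int I_N\,d\mu\otimes\mathrm{id}$. Since $\int Pv\,d\mu=\int v\,d\mu$, the induced map on the first pages is
$$\Lambda A^*\otimes\Psi\otimes\mathrm{id}:\ \Lambda E_H^*\otimes H^*(\mathfrak n_H)\otimes M\longrightarrow\Lambda E_G^*\otimes H^*(\mathfrak n_G)\otimes M.$$
This is an isomorphism by Proposition 5.1. The filtrations are finite, so $\Phi\otimes\mathrm{id}$ induces isomorphisms on all later pages and in cohomology. This proves (2).

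For $M=\mathbb R$ both spectral sequences are multiplicative, and the map on the first pages is an algebra isomorphism. The same is then true on every later page, including the limit pages $\operatorname{gr}H^*(\mathfrak h)$ and $\operatorname{gr}H^*(\mathfrak g)$. This proves (3). ∎

### 5.3. Proof of Theorem 1.4

Here is the statement we take from [OA26], subject to the reservation made in the introduction.

**Theorem 5.2** (height theorem)**.** *Let $G$ be a unimodular completely solvable Lie group. There is a finite group $\mathcal A\subset\mathrm{GL}(E_G)$ with the following property. For all $K,C$ there is $B$ such that every $(K,C)$-quasi-isometry $F:G\to G$ admits $A_F\in\mathcal A$ with*
$$\big\|\pi_GF(y)-\pi_GF(y')-A_F(\pi_Gy-\pi_Gy')\big\|\le B\qquad\text{for all }y,y'\in G.$$

It remains to pass from self-maps to maps between two groups.

*Proof of Theorem 1.4.* Let $f:G\to H$ be a quasi-isometry of unimodular completely solvable groups, with coarse inverse $\bar f$. We show that $f$ is height-respecting; Theorem 1.3 then applies.

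Put $q=\pi_G\circ\bar f:H\to E_G$. The maps $g\mapsto\bar f(hf(g))$, for $h\in H$, are self-quasi-isometries of $G$ with uniform constants. So there are $A_h\in\mathcal A$ and a constant $B'$ with
$$\big\|q(hy)-q(hy')-A_h\big(q(y)-q(y')\big)\big\|\le B'\qquad\text{for all }h,y,y'\in H.$$
The image of $q$ is coarsely dense. Hence $A_h$ is unique and $h\mapsto A_h$ is a homomorphism. It is trivial, because $H$ is divisible and $\mathcal A$ is finite. Thus $q(hy)-q(y)-q(h)$ is bounded.

The abstract group $H$ is solvable, so it has a left-invariant mean. The mean of $y\mapsto q(hy)-q(y)$ defines a homomorphism $\ell:H\to E_G$ at bounded distance from $q$. It is locally bounded, hence continuous. Its image is a coarsely dense linear subspace, so it is surjective.

The kernel $L$ of $\ell$ is a connected normal subgroup. Since $\ell-\pi_G\circ\bar f$ is bounded, $\bar f$ maps $L$ to a set at finite Hausdorff distance from $N_G$. So $L$ is coarsely equivalent to $N_G$ and has polynomial growth. By Lemma 4.1 it is nilpotent, and therefore $L\subset N_H$.

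Consequently $\pi_H=A\circ\ell$ for a linear surjection $A:E_G\to E_H$. This map is an isomorphism, since $\dim E_G=\dim E_H$ by Theorem 1.2. Finally, $\pi_H\circ f=A\circ\ell\circ f$ is at bounded distance from $A\circ\pi_G\circ\bar f\circ f$, and hence from $A\circ\pi_G$. ∎
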